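# A short proof of the Gauss–Bonnet–Chern theorem for Hodge bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Douglas proved that the Chern forms of the Hodge metric compute the Chern classes of the canonically extended Hodge bundles, and hence that their integrals over moduli spaces are rational. Their proof rests on the $SL_2$-orbit theorem in several variables. We give a proof that assumes no orbit theorem. On a product of projective bundles, the assertion reduces to one about powers of a single semipositive $(1,1)$-form, which follows from Stokes' theorem.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of dimension $n$, let $D$ be a normal crossing divisor, and put $U=X\setminus D$. Let $V$ be a polarized variation of Hodge structure on $U$, with Hodge filtration $F^\bullet$ and Hodge metric $h$. A *Hodge bundle* is a quotient $E=F^p/F^q$, $p<q$, with the induced metric. If the local monodromy along $D$ is unipotent, the $F^p$ extend to subbundles $\bar F^p$ of Deligne's extension $\bar V$, and we put $\bar E=\bar F^p/\bar F^q$.

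Fix Hodge bundles $E_1,\dots,E_r$, coming from one or several variations. Let $P$ be a polynomial in the symbols $c_i(E_j)$, homogeneous of degree $k$, where $c_i$ has degree $i$. Substituting Chern forms gives a $(k,k)$-form $P(h)$ on $U$. Substituting the classes $c_i(\bar E_j)$ gives a class $P(\bar E)\in H^{2k}(X)$.

**Theorem 1.** *Assume that the local monodromy is unipotent. Then $P(h)$ has integrable coefficients and defines a closed current on $X$ whose class is $P(\bar E)$. In particular, if $k=n$ and $P$ has integer coefficients, then $\int_U P(h)\in\mathbb Z$.*

**Corollary 2.** *Let $M$ be an irreducible quasi-projective variety of dimension $n$, possibly singular. Suppose that $M$ is a subvariety of a moduli space of polarized manifolds, or that a smooth dense Zariski open subset of $M$ carries a polarized integral variation of Hodge structure. Let $P$ have rational coefficients.*

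*(a) If $k=n$, then $\int_M P(h)$ converges absolutely and is rational.*

*(b) Let $\bar M$ be any compactification of $M$. There is a generically finite surjection $\nu:X\to\bar M$, of some degree $d$, such that Theorem 1 applies on $X$. The form $P(h)$ defines a closed current on $\bar M$ representing*
$$\tfrac1d\,\nu_*\big(P(\bar E)\cap[X]\big).$$
*If $\bar M$ is smooth with normal crossing boundary, and the variation is defined on $M$ with unipotent local monodromy, this is the class $P$ of the canonical extensions on $\bar M$ itself.*

In general the Hodge bundles extend canonically only after a cover, and the class in (b) is what is meant by their Chern class on $\bar M$. Every invariant polynomial with rational coefficients is a rational polynomial in the $c_i$. So these statements contain the main theorem of Lu and Douglas [LD, Theorem 4.1] and its integral form [LD, Theorem 4.2].

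### Previous results

Zucker [Z] treated curves. Cattani, Kaplan and Schmid [CKS, Corollary 5.23] proved that the Chern forms define currents and that the first one represents $c_1$.

Kollár [K, Theorems 5.1 and 5.20] deduced a Chern–Weil theorem from the estimates of [CKS]. It is quoted for first Chern classes in [LD] and [LY]. Rapion [R1, Theorem 5.4] gives a version for subquotients of arbitrary rank, and the theorem remains the tool used in recent work [R2].

Lu and Douglas cover a neighbourhood of $D$ by cones, on each of which [CKS, §5] controls the Hodge connection after a singular change of frame. They then construct a smooth connection compatible with all these changes of frame. In dimension greater than one, all these proofs depend on the several-variable $SL_2$-orbit theorem.

### What is new

The contribution of this note is the proof. It uses no $SL_2$-orbit theorem, weight filtrations, limit mixed Hodge structures, cones or adapted connections. It rests on the observation that two crude facts suffice:

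* the Hodge metric has logarithmic growth;
* the curvature of every Hodge bundle is bounded above by that of one line bundle, $\bigotimes_p(\det F^p)^{\otimes 2}$.

Section 2 proves that these facts suffice, and Section 3 proves them from the Ahlfors–Schwarz lemma.

The existence of the $\bar F^p$, which is needed to state Theorem 1, is part of Schmid's nilpotent orbit theorem [Sch]. We reprove it in a short appendix from Hörmander's $L^2$ theorem, so that no result on degenerations of Hodge structure is assumed. Corollary 2 also uses resolution of singularities and the Riemann existence theorem.

The individual tools have precedents. Lemma 4 is an elementary case of the monotonicity of Monge–Ampère masses [BEGZ]. Lemma 6 is the known formula for Segre forms [Mo, Gu], applied to singular metrics in [LRRS]. Proposition 3 is close to the Chern–Weil formulae that [BBHJ] and [X] obtain from the theory of non-pluripolar products; here only smooth forms are needed. The curvature computations are those of Griffiths and Schmid [Gr, GS], in Simpson's notation [Si]. Brunebarbe and Cadorel [BC] similarly replaced asymptotic Hodge theory by curvature in a problem on hyperbolicity.

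## 2. A Chern–Weil criterion

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For a Hermitian holomorphic bundle with Chern curvature $R$, put $\Omega=\frac{i}{2\pi}R$, so that the total Chern form is $\det(1+\Omega)$. An *exhaustion* is a smooth real function whose sublevel sets are compact.

Let $s_D$ be the canonical section of $\mathcal O(D)$. Choose a smooth metric on $\mathcal O(D)$ such that
$$\psi=-\log\|s_D\|^2\ge 2 .$$
Then $\psi$ is an exhaustion of $U$, and $dd^c\psi$ extends to a smooth form $\Theta$ on $X$.

Let $E$ be a holomorphic vector bundle on $X$. A smooth metric $h$ on $E|_U$ has *logarithmic growth* if
$$\psi^{-C}h^0\le h\le\psi^{C}h^0$$
for some constant $C$ and some smooth metric $h^0$ on $E$ over $X$. This property passes to subbundles, quotient bundles, tensor products and exterior powers.

**Proposition 3.** *Let $E_1,\dots,E_r$ be holomorphic vector bundles and $L$ a holomorphic line bundle on $X$. Give each a metric $h$ of logarithmic growth and a smooth metric $h^0$. Suppose that on $U$*
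$$\lambda:=c_1(L,h)\ge0,\qquad \langle\Omega_{E_j}e,e\rangle\le|e|^2\lambda\quad\text{for all $j$ and all } e\in E_j. \tag{1}$$
*Then for every polynomial $P$ of degree $k$ in the $c_i(E_j)$ and every smooth closed $(2n-2k)$-form $\eta$ on $X$,*
$$\int_U P(h)\wedge\eta=\int_X P(h^0)\wedge\eta,$$
*and the left side converges absolutely.*

Call a real $(l,l)$-form *positive* if its restriction to every complex $l$-plane is nonnegative. Positivity is preserved by holomorphic pullback. A top-degree product of a positive form with semipositive $(1,1)$-forms is nonnegative.

**Lemma 4.** *Let $W$ be a complex manifold of dimension $N+l$, and let $\eta$ be a positive $(l,l)$-form with $dd^c\eta=0$. Let $\alpha,\beta\ge0$ be closed $(1,1)$-forms with $\alpha-\beta=dd^cf$, where $f$ is an exhaustion. Then*
$$\int_W\beta^N\wedge\eta\le\int_W\alpha^N\wedge\eta .$$

*Proof.* Choose a smooth convex function $\chi$ with $\chi(x)=0$ for $x\le-1$ and $\chi(x)=x$ for $x\ge1$. Then $0\le\chi'\le1$, so for every real $t$
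$$\gamma:=\beta+dd^c\chi(f-t)=(1-\chi')\beta+\chi'\alpha+\chi''\,\tfrac{i}{2\pi}\partial f\wedge\bar\partial f\ \ge 0 .$$
We have $\gamma-\alpha=dd^cg$, where $g=\chi(f-t)-(f-t)$ has compact support. By Stokes' theorem,
$$\int_W(\gamma^N-\alpha^N)\wedge\eta=\int_W g\sum_{j=0}^{N-1}\gamma^j\wedge\alpha^{N-1-j}\wedge dd^c\eta=0 .$$
Since $\gamma=\beta$ on $\{f<t-1\}$,
$$\int_{\{f<t-1\}}\beta^N\wedge\eta\le\int_W\gamma^N\wedge\eta=\int_W\alpha^N\wedge\eta .$$
Let $t\to\infty$. ∎

Now let $\rho:Y\to X$ be a holomorphic submersion from a compact manifold of dimension $N+l$, and put $W=\rho^{-1}(U)$. We omit $\rho^*$ from the notation.

A *pair* $(\alpha,\alpha^0)$ consists of a smooth closed real $(1,1)$-form $\alpha^0$ on $Y$ and a form $\alpha=\alpha^0+dd^cu$ on $W$, where $u$ is smooth, real and $O(\log\psi)$. Pairs form a real vector space. Call a pair *positive* if $\alpha\ge0$ on $W$ and $\alpha^0>0$ on $Y$.

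**Lemma 5.** *Let $\eta$ be a smooth positive $(l,l)$-form on $Y$ with $dd^c\eta=0$. If each of $(\alpha_1,\alpha_1^0),\dots,(\alpha_N,\alpha_N^0)$ is a difference of two positive pairs, then*
$$\int_W\alpha_1\wedge\dots\wedge\alpha_N\wedge\eta=\int_Y\alpha^0_1\wedge\dots\wedge\alpha^0_N\wedge\eta,$$
*and the left side converges absolutely.*

*Proof.* Let $(\alpha,\alpha^0)$ be a positive pair, with $\alpha=\alpha^0+dd^cu$. For small $\varepsilon>0$, the forms $\alpha^0\pm\varepsilon\Theta$ are positive and the functions $\varepsilon\psi\pm u$ are exhaustions of $W$. Moreover,
$$\alpha-(\alpha^0-\varepsilon\Theta)=dd^c(\varepsilon\psi+u),\qquad(\alpha^0+\varepsilon\Theta)-\alpha=dd^c(\varepsilon\psi-u).$$
As $Y\setminus W$ has measure zero, Lemma 4 gives
$$\int_Y(\alpha^0-\varepsilon\Theta)^N\wedge\eta\ \le\ \int_W\alpha^N\wedge\eta\ \le\ \int_Y(\alpha^0+\varepsilon\Theta)^N\wedge\eta .$$
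Letting $\varepsilon\to0$ proves the lemma for $N$ copies of one positive pair. Sums of positive pairs are positive, so the identity
$$N!\,x_1\cdots x_N=\sum_{\emptyset\ne I\subset\{1,\dots,N\}}(-1)^{N-|I|}\Big(\sum_{i\in I}x_i\Big)^N$$
gives it for any $N$ positive pairs. Multilinearity gives the general case. ∎

Let $(E,h)$ be a Hermitian holomorphic bundle of rank $m$. Its *Segre forms* $s_k(E,h)$ are the homogeneous parts of $\det(1+\Omega)^{-1}$. Inverting this series expresses the Chern forms as universal polynomials in the Segre forms.

Let $\mathbb P(E)$ be the bundle of lines in $E$. It carries the closed form $\alpha=dd^c\log|e|_h^2$, where $e$ is any local holomorphic generator of the tautological line bundle.

**Lemma 6.** *Along each fibre of $\mathbb P(E)$, in a suitable local trivialization,*
$$\alpha=\omega_{FS}-\langle\Omega e,e\rangle/|e|^2, \tag{2}$$
*where $\omega_{FS}$ is the Fubini–Study form. The fibre integral of $\alpha^{m-1+k}$ is $s_k(E,h)$.*

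*Proof.* At a point $z=0$ of the base, choose a holomorphic frame in which $h=1+O(|z|^2)$. Differentiating $\log|e|_h^2$ at $z=0$ gives (2). Hence the fibre integral is
$$\binom{m-1+k}{k}\int_{\mathbb P^{m-1}}\Big(-\frac{\langle\Omega e,e\rangle}{|e|^2}\Big)^k\omega_{FS}^{m-1}.$$
For a small Hermitian matrix $Q$, a Gaussian integral in polar coordinates gives
$$\det(1+Q)^{-1}=\pi^{-m}\int_{\mathbb C^m}\exp\big(-\langle(1+Q)v,v\rangle\big)\,dv=\int_{\mathbb P^{m-1}}\Big(1+\frac{\langle Qe,e\rangle}{|e|^2}\Big)^{-m}\omega_{FS}^{m-1}.$$
Expand using $(1+x)^{-m}=\sum_k\binom{m-1+k}{k}(-x)^k$. The terms of degree $k$ give a polynomial identity in the entries of $Q$. The entries of $\Omega$ commute, so we may substitute $Q=\Omega$. ∎

*Proof of Proposition 3.* By linearity, and after repeating some bundles, we may assume that $P=s_{k_1}(E_1)\cdots s_{k_r}(E_r)$.

Let $\omega$ be a Kähler form on $X$ and put $l=n-k$. We may take $\eta$ real. Only its $(l,l)$-part contributes to the integrals, and this part is $dd^c$-closed because $\bar\partial\eta^{l,l}=-\partial\eta^{l-1,l+1}$. For large $C$, it is the difference of the positive forms $\eta^{l,l}+C\omega^l$ and $C\omega^l$. So it suffices to treat positive $(l,l)$-forms $\eta$ with $dd^c\eta=0$.

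Let $Y=\mathbb P(E_1)\times_X\dots\times_X\mathbb P(E_r)$. Let $\alpha_j$ and $\alpha_j^0$ be the forms of Lemma 6 for $(E_j,h)$ and $(E_j,h^0)$, pulled back to $W$ and $Y$. Put $\lambda^0=c_1(L,h^0)$. Logarithmic growth implies that $(\alpha_j,\alpha_j^0)$ and $(\lambda,\lambda^0)$ are pairs. Define another pair by
$$\kappa=\sum_j\alpha_j+(r+1)\lambda+B\omega,\qquad\kappa^0=\sum_j\alpha^0_j+(r+1)\lambda^0+B\omega,$$
where $B>0$.

By (1) and (2), $\alpha_j\ge-\lambda$. Hence $\kappa\ge0$ and $\kappa+\alpha_j\ge0$. The forms $\kappa^0$ and $\kappa^0+\alpha_j^0$ are positive definite on the fibres of $Y\to X$. By compactness, they are positive definite on $Y$ for large $B$. Thus
$$(\alpha_j,\alpha_j^0)=(\kappa+\alpha_j,\ \kappa^0+\alpha_j^0)-(\kappa,\kappa^0)$$
is a difference of positive pairs. With $m_j=\operatorname{rk}E_j$, Lemma 5 gives
$$\int_W\bigwedge_j\alpha_j^{m_j-1+k_j}\wedge\eta=\int_Y\bigwedge_j(\alpha_j^0)^{m_j-1+k_j}\wedge\eta,$$
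with absolute convergence. By Fubini's theorem and Lemma 6, this is the required identity. ∎

## 3. Proof of Theorem 1

Write $V=\bigoplus_{p=0}^wH^p$ for the smooth $h$-orthogonal Hodge decomposition, so that $F^p=\bigoplus_{j\ge p}H^j$. By Griffiths transversality and the flatness of the polarization, the flat connection decomposes as
$$\nabla=\delta+\theta+\theta^*.$$
Here $\delta$ is a unitary connection preserving each $H^p$, the $(1,0)$-form $\theta$ maps $H^p$ to $H^{p-1}$, and $\theta^*$ is its adjoint. Sorting the equation $\nabla^2=0$ by Hodge degree gives
$$\theta\wedge\theta=0,\qquad\delta\theta=0,\qquad\delta^2=-(\theta\wedge\theta^*+\theta^*\wedge\theta). \tag{3}$$
We give endomorphisms the Hilbert–Schmidt norm of $h$.

### Step 1. The curvature bound

Identify $E=F^p/F^q$ with $\bigoplus_{p\le j<q}H^j$. Let $\Pi$ be the orthogonal projection onto this summand, and put $\theta_E=\Pi\theta\Pi$. The holomorphic structure of $E$ is $\delta^{0,1}+\theta_E^*$, so its Chern connection is $\delta+\theta_E^*-\theta_E$. Since $\Pi$ is $\delta$-parallel, (3) gives
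$$R_E=-(\theta\wedge\theta^*+\theta^*\wedge\theta)|_E-(\theta_E\wedge\theta_E^*+\theta_E^*\wedge\theta_E). \tag{4}$$
For a $(1,0)$-vector $\xi$, put $A=\theta(\xi)$, $A_E=\Pi A\Pi$ and $A_j=A|_{H^j}$. Then $R_E(\xi,\bar\xi)=[A^*,A]|_E+[A_E^*,A_E]$, and therefore
$$\langle R_E(\xi,\bar\xi)e,e\rangle\le|Ae|^2+|A_Ee|^2\le2|A|^2|e|^2 .$$
The second commutator is traceless, so for $E=F^p$ we obtain
$$\operatorname{tr}R_{F^p}(\xi,\bar\xi)=\sum_{j\ge p}\big(|A_j|^2-|A_{j+1}|^2\big)=|A_p|^2\ge0. \tag{5}$$
Hence $L=\bigotimes_{p=0}^w(\det F^p)^{\otimes2}$ has curvature $R_L(\xi,\bar\xi)=2|A|^2$. This proves (1) for all Hodge bundles of $V$. For several variations, take the tensor product of their line bundles $L$.

### Step 2. The Schwarz estimate

We use the Ahlfors–Schwarz lemma [A] in the following form. Let $g\ge0$ be smooth on a disc of radius $\varrho$, and suppose that $\partial_z\partial_{\bar z}\log g\ge cg$ wherever $g>0$, with $c>0$. Then $g\le2/(c\varrho^2)$ at the centre.

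Pull the variation back to a disc and put $A=\theta(\partial_z)$. By (3), $A$ is a $\delta$-holomorphic section of $\operatorname{End}V$, and the curvature of $\delta$ on $V$ is $-[A,A^*]\,dz\wedge d\bar z$. Where $A\ne0$, formula (2) for $\operatorname{End}V$ gives
$$\partial_z\partial_{\bar z}\log|A|^2\ge\frac{\langle[[A,A^*],A],A\rangle}{|A|^2}=\frac{|[A,A^*]|^2}{|A|^2}\ge c|A|^2 .$$
The last inequality holds with $c>0$ depending only on $\operatorname{rk}V$. Indeed, $A$ is nilpotent, and the nilpotent matrices of norm one form a compact set containing no normal matrix. Thus $|A|\le C/\varrho$ at the centre of any disc of radius $\varrho$.

Take a chart $\Delta^n\subset X$ with coordinates $t_j$ in which $D=\{t_1\cdots t_a=0\}$. On the universal cover of $\Delta^n\setminus D$, use coordinates $z_j$ with $t_j=\exp(2\pi iz_j)$ for $j\le a$ and $t_j=z_j$ for $j>a$. Put $y_j=\operatorname{Im}z_j$. The convex region
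$$\Sigma=\{\,0\le\operatorname{Re}z_j\le1,\ y_j\ge1\ \ (j\le a);\quad|z_j|\le\tfrac12\ \ (j>a)\,\}$$
covers the complement of $D$ in a neighbourhood of the origin. Applying the estimate to coordinate discs of radius $y_j$ or $\frac12$ gives, on $\Sigma$,
$$|\theta(\partial_{z_j})|\le C/y_j\quad(j\le a),\qquad|\theta(\partial_{z_j})|\le C\quad(j>a). \tag{6}$$

### Step 3. Logarithmic growth

A flat section $v\neq0$ on the cover satisfies $\delta v=-(\theta+\theta^*)v$. Since $\delta$ is unitary,
$$\big|(d\log|v|)(\xi+\bar\xi)\big|\le2|\theta(\xi)|. \tag{7}$$
Integrate along the segment from $z^0=(i,\dots,i,0,\dots,0)$ to $z\in\Sigma$. Using (6) and $\psi=4\pi\sum_{j\le a}y_j+O(1)$, we get, uniformly in $v$,
$$\big|\log|v|_z-\log|v|_{z^0}\big|\le C\Big(1+\sum_{j\le a}\log y_j\Big)\le C'\log\psi. \tag{8}$$

We now use unipotence for the first time. Let $T_j$ be the operator on flat sections induced by $z_j\mapsto z_j+1$, and put $N_j=\log T_j$. By definition, $\bar V$ is trivialized over $\Delta^n$ by the single-valued sections
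$$\tilde v=\exp\Big(-\sum_{j\le a} z_jN_j\Big)v,\qquad v\text{ flat}.$$
The $N_j$ are nilpotent and commute, so both $\exp(\pm\sum z_jN_j)$ are polynomial in $z$. With (8), this gives on $\Sigma$
$$\psi^{-C}|v|_{z^0}\le|\tilde v|_z\le\psi^C|v|_{z^0}.$$
As $X$ is compact, the Hodge metric on $\bar V$ has logarithmic growth.

### Step 4. Conclusion

The $F^p$ extend to subbundles of $\bar V$ (see the appendix). So the metrics on the $\bar E_j$ and on $\bigotimes_p(\det\bar F^p)^{\otimes2}$ have logarithmic growth. By Step 1 and Proposition 3,
$$\int_UP(h)\wedge\eta=\int_XP(\bar E)\cup[\eta] \tag{9}$$
for every smooth closed $(2n-2k)$-form $\eta$ on $X$.

For integrability, put $b_j=(|t_j|\log\frac1{|t_j|})^{-1}$ for $j\le a$ and $b_j=1$ for $j>a$. Near the origin of the chart, $b_j\ge1$, and (6) gives $|\theta(\partial_{t_j})|\le Cb_j$. Compute $P(h)$ from (4) in a unitary frame. Each $dt_j$ and each $d\bar t_j$ occurs at most once in a monomial. So every coefficient is $O(\prod_jb_j^2)$, which is integrable.

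Thus $P(h)$ defines a current on $X$. Taking $\eta$ exact in (9) shows that this current is closed. Poincaré duality and (9) then identify its class with $P(\bar E)$. ∎

**Remark.** Proposition 3 also applies to the arbitrary subquotients $S/S'$ considered in [K, R1], where $S'\subset S\subset\bar V$ are holomorphic subbundles. Put $m=\operatorname{rk}S'$. Then $(S/S')\otimes\det S'$ embeds isometrically in $\bigwedge^{m+1}\bar V$. Curvature decreases in subbundles, so (1) holds for $S/S'$ with the line bundle $L^{\otimes(m+1)}\otimes(\det S')^{-1}$.

## 4. Proof of Corollary 2

A subvariety $M$ of a coarse moduli space need not carry a family, so we first recall what $P(h)$ means there. The moduli space is a quotient of a quasi-projective Hilbert scheme, which does carry a family [V]. Choose a subvariety $M'$ of this scheme that is dominant and generically finite over $M$. After shrinking, $M'$ is finite étale over a smooth dense Zariski open set $M^\circ\subset M$.

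Two local sheets of $M'\to M^\circ$ carry pointwise isomorphic polarized Hodge structures. There are only countably many isomorphisms between their lattices. By Baire's theorem and the identity theorem, one of them is an isomorphism of variations. So the Chern forms descend to $M^\circ$, and this defines $P(h)$. If instead a variation is given on an open set $M^\circ\subset M$, put $M'=M^\circ$.

Let $U\to M'$ be a connected finite étale cover on which the integral monodromy is trivial modulo $3$. It is algebraic by the Riemann existence theorem. Let $d$ be the degree of $U\to M^\circ$. By Hironaka's theorem, $U$ has a smooth projective compactification $X$ with normal crossing boundary such that $U\to M$ extends to a morphism $\nu:X\to\bar M$.

We check that each local monodromy $T_j$ is unipotent, following the classical arguments of Borel and Minkowski. Estimates (6) and (7) did not use unipotence. Integrating (7) from $\operatorname{Re}z_j=0$ to $\operatorname{Re}z_j=1$ gives
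$$\big|\log|T_jv|_z-\log|v|_z\big|\le C/y_j .$$
Take $v$ to be an eigenvector and let $y_j\to\infty$. It follows that all eigenvalues of $T_j$ have modulus $1$. So $(T_j-1)/3$ is an integer matrix whose eigenvalues have modulus at most $2/3$. Its powers tend to zero, and therefore it is nilpotent.

Theorem 1 now applies on $X$. For every smooth form $\eta$ on $\bar M$,
$$\int_MP(h)\wedge\eta=\frac1d\int_UP(h)\wedge\nu^*\eta,$$
with absolute convergence. Hence the current $P(h)$ on $\bar M$ is $\frac1d\nu_*$ of the current in Theorem 1. It is therefore closed and represents the stated class. Taking $\eta=1$ proves (a).

For the last assertion of (b), note that each local equation of a boundary component of $\bar M$ pulls back to a monomial times a unit. So the frames $\tilde v$ on $\bar M$ pull back to frames of $\bar V$ on $X$. By density, the extended Hodge filtrations also correspond. The projection formula finishes the proof. ∎

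## Appendix. Extension of the Hodge filtration

The following result is due to Schmid [Sch]. Approaching it through $L^2$ estimates follows [CG, SS, De]. The proof uses only (5), the logarithmic growth of $h$ on $\bar V$ from Step 3, and three standard facts.

1. A holomorphic line bundle with a smooth semipositive metric on a bounded pseudoconvex domain in $\mathbb C^n$ has a nonzero holomorphic section that is $L^2$ for Lebesgue measure. For the trivial bundle this is [H, Theorem 4.4.4]. The general case follows by removing the zero set of one section and using fact 2.
2. An $L^2$ holomorphic function extends holomorphically across a hypersurface.
3. A plurisubharmonic function extends across a hypersurface near which it is locally bounded above, and across any analytic set of codimension at least two [GR].

**Lemma 7.** *If the local monodromy is unipotent, then each $F^p$ extends to a holomorphic subbundle of $\bar V$.*

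*Proof.* An extension is unique, so we may work on a small polydisc $B$ about the origin of a chart as in Step 2, with $a\ge1$. Put $t=t_1\cdots t_a$ and $m=\operatorname{rk}F^p$. By the Plücker embedding, it suffices to find a holomorphic section $\sigma$ of $\bigwedge^m\bar V$ near $0$ that lies in $\det F^p$ off $D$ and satisfies $\sigma(0)\ne0$.

By (5) and fact 1, $\det F^p$ has a nonzero holomorphic section $\sigma_1$ on $B\setminus D$ that is $L^2$ for $h$. By logarithmic growth, the components of $t\sigma_1$ in a frame of $\bigwedge^m\bar V$ are $L^2$. They therefore extend holomorphically to $B$. Divide them by their greatest common divisor in $\mathcal O_{B,0}$, and shrink $B$. We obtain a section $\sigma$, lying in $\det F^p$ off $D$, whose zero set $Z$ has codimension at least two.

By (5), the function
$$\varphi=\tfrac1a\log|t|-\log|\sigma|_h^2$$
is plurisubharmonic on $B\setminus(D\cup Z)$. By logarithmic growth, it is bounded above near each point of $D\setminus Z$. By fact 3, it extends to a plurisubharmonic function on $B$, so it is bounded above near $0$. Hence $|\sigma|_h^2\ge c|t|^{1/a}$ off $D$ near $0$, for some $c>0$.

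On the curve $t_1=\dots=t_a=\tau$, $t_{a+1}=\dots=t_n=0$, this says $|\sigma|_h^2\ge c|\tau|$. If $\sigma(0)=0$, logarithmic growth would give $|\sigma|_h^2\le C|\tau|^2\big(\log\frac1{|\tau|}\big)^C$. These bounds are incompatible as $\tau\to0$. ∎
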